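\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\title[The crepant resolution of $\mathbb{P}(1,3,4,4)$]{The crepant resolution of $\mathbb{P}(1,3,4,4)$\\ and four lines in a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ze}{\zeta}
\newcommand{\vp}{\varphi}
\newcommand{\Ga}{\Gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

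\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Boissi\`ere, Mann and Perroni which
identifies the Chen-Ruan cohomology ring of $\IP(1,3,4,4)$ with a quantum corrected
cohomology ring of its crepant resolution. The resolution is $\IP^3$ blown up four
times along a line of a fixed plane. Once the four lines are moved apart, a single
associativity relation determines the Gromov-Witten invariants we need. The
isomorphism then amounts to the equality of two cubic forms.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cX$ be a Gorenstein orbifold and let $\rho:Z\to X$ be a crepant resolution of
its coarse moduli space. The rational curves contracted by $\rho$ deform the cup
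product of $Z$ into a family of rings $H^\star_\rho(Z;\IC)(q_1,\dots,q_m)$.
According to Ruan's \textit{Cohomological Crepant Resolution Conjecture} \cite{Ru},
the Chen-Ruan ring $H^\star_{\CR}(\cX;\IC)$ of \cite{CR} is a member of this family.
For $\cX=\IP(1,3,4,4)$, which has a curve of transversal ${\rm A}_3$ singularities
and a singular point of type $\frac13(1,1,1)$, Boissi\`ere, Mann and Perroni
\cite{BMP} found explicit isometric isomorphisms
$$
H^\star_\rho(Z;\IC)(\ze,\ze,\ze,0)\cong H^\star_{\CR}(\IP(1,3,4,4);\IC),
\qquad \ze=\pm\ii .
$$

This theorem and its closest relatives have been approached in the following ways:
\begin{itemize}
\item in \cite{BMP}, a neighborhood of the singular curve is deformed and
  simultaneously resolved, deformation invariance is extended to this
  non-projective family, and the Gromov-Witten invariants are taken from a theorem
  of Bryan, Katz and Leung \cite{BKL}; the isomorphism is then checked on the
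  multiplication table (the sequel \cite{BMP2}, on the value $q_4=1$, builds on
  these results);
\item for resolutions of ADE surface singularities, Bryan and Gholampour \cite{BG}
  use the versal deformation to reduce the equivariant invariants to the multiple
  cover formula of Aspinwall and Morrison \cite{AM} (see \cite{Ma} for higher
  genus), and Li and Perroni \cite{LP} deduce from their result the equivariant
  conjecture for these surfaces;
\item for surfaces of type ${\rm A}_n$, Coates, Corti, Iritani and Tseng
  \cite{CCIT} use mirror symmetry.
\end{itemize}

We prove the theorem of \cite{BMP}, with the same maps (Theorem \ref{main}), from the
axioms of Gromov-Witten theory for smooth projective varieties. The point is that $Z$
has a second contraction, onto $\IP^3$: it is obtained by blowing up four coinciding
lines of a plane. This gives its intersection numbers at once, and moving the lines
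gives a projective deformation. On the general member, the only curve count we make
is that one ruling passes through a general point of an exceptional divisor.
Associativity does the rest (Theorem \ref{GW}). We need no deformation theory of
singularities, simultaneous resolution, non-compact target, multiple cover formula,
localization or mirror theorem. The multiplication table is replaced by one cubic
form, which at $q=(\ze,\ze,\ze,0)$ is cyclically symmetric in the four blow-ups.

Several ideas come from earlier work. Deforming to a threefold with one isolated curve
for each positive root is the method of \cite{BKL} and \cite{BG}, and the factor
$\frac{1+q}{1-q}$ below appears in \cite{BG}. Gathmann \cite{Ga} observed that
associativity can produce the multiplicity $1/d^3$; he obtained it from his
algorithm for point blow-ups, applied to $\IP^3$ blown up at two points. The Fourier
basis that diagonalizes the change of variables is used in the same way in \cite{LP}.
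The change of variables itself is that of \cite{BMP}, conjectured in \cite{P}.

\medskip
Section \ref{sec:wps} describes the Chen-Ruan ring. Section \ref{sec:main} contains
the statement and its reduction to cubic forms. These forms are compared in Section
\ref{sec:proof}, with the help of the invariants computed in Section \ref{sec:GW}.

\section{Weighted projective spaces}\label{sec:wps}

We start with the standard description of the Chen-Ruan ring of the stack
$\IP(w_0,\dots,w_n)$ (see \cite{BCS}, \cite{M} or \cite{BMPmodel}, where the bases
are normalized in various ways).

Set $H:=c_1(\cO(1))$. The sector indexed by $\ga\in\IQ/\IZ$ is the weighted
projective space formed with those $w_i$ for which $\ga w_i\in\IZ$. Let $\one_\ga$ be
its unit, or $0$ if the sector is empty. This class has degree
$2\sum_i\{\ga w_i\}$, where $\{\cdot\}$ is the fractional part, and the classes
$H^m\one_\ga$ span the cohomology of the sector. The product is $\IC[H]$-bilinear and
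\begin{equation}\label{CRproduct}
\one_\ga\one_{\ga'}=\prod_{i=0}^n
(w_iH)^{\{\ga w_i\}+\{\ga' w_i\}-\{(\ga+\ga')w_i\}}\;\one_{\ga+\ga'}.
\end{equation}
The Chen-Ruan pairing is the nondegenerate form $(x,y)\mapsto\int xy$, where $\int$ is
zero on the twisted sectors and is the usual integral on the untwisted one, so that
$\int H^n=1/(w_0\cdots w_n)$.

\medskip
From now on $\cX:=\IP(1,3,4,4)$. Put $E_r:=\one_{r/4}$ for $r=1,2,3$ and
$E_4:=\one_{1/3}$. The remaining twisted sector has unit $\one_{2/3}=E_4^2$. Hence
$H,E_1,\dots,E_4$ form a basis of $H^2_{\CR}(\cX;\IC)$ and generate the ring. By
\eqref{CRproduct},
$$
E_1E_3=E_2^2=3H^2,\qquad E_1^2=3HE_2,\qquad E_3^2=HE_2,\qquad E_4^3=16H^3 .
$$
The cubic monomials whose sector indices add up to $0$ are $H^3$, $HE_1E_3$,
$HE_2^2$, $E_1^2E_2$, $E_2E_3^2$ and $E_4^3$. Since $\int H^3=\frac1{48}$, we obtain
\begin{equation}\label{CRcubic}
\int\Big(sH+\sum_{r=1}^4x_rE_r\Big)^3
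=\frac{s^3}{48}+\frac{x_4^3}{3}+\frac{3}{16}s(2x_1x_3+x_2^2)
+\frac3{16}x_2(3x_1^2+x_3^2).
\end{equation}

\section{The main result}\label{sec:main}

The coarse moduli space $X$ of $\cX$ is the toric variety of the complete fan $\Si$
in $\IZ^3$ whose rays are generated by the standard basis $v_1,v_2,v_3$ and by
$v_0:=(-3,-4,-4)$. Set
$$
P:=(-1,-1,-1),\qquad u_k:=v_1+kP\quad(0\le k\le4),
$$
so that $u_0=v_1$ and $u_4=v_0$. Let $\Si'$ be the fan with maximal cones
$$
\lan u_{k-1},u_k,v_i\ran,\quad \lan u_4,P,v_i\ran,\quad
\lan u_0,v_2,v_3\ran,\quad\lan P,v_2,v_3\ran
\qquad(1\le k\le4,\ i=2,3).
$$
It is a smooth refinement of $\Si$, and it defines the resolution $\rho:Z\to X$ of
\cite{BMP}. The relations $u_k=\frac{4-k}4v_1+\frac k4v_0$ and
$P=\frac13(v_0+v_2+v_3)$ show that $\rho$ is crepant. Thus $c_1(Z)=12h$, where
$h:=\rho^\star H$.

Let $e_1,e_2,e_3,e_4\in H^2(Z;\IC)$ be the classes of the divisors attached to
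$u_1,u_2,u_3,P$. We shall see that the monoid of effective curve classes contracted
by $\rho$ is freely generated by the Poincar\'e duals
$$
\Ga_k:=\PD(4he_k)\quad(k=1,2,3),\qquad \Ga_4:=\PD\big(-\tfrac13e_4^2\big).
$$
For $\Ga=\sum d_k\Ga_k$ in this monoid write $q^\Ga:=\prod q_k^{d_k}$, and let
$\Psi_\Ga$ be the genus zero Gromov-Witten invariant of class $\Ga$. The
\textit{quantum corrected cohomology ring} $H^\star_\rho(Z;\IC)(q_1,\dots,q_4)$ is the
space $H^\star(Z;\IC)$ with the product $\ast_\rho$ given by
\begin{equation}\label{product}
\int_Z(\al_1\ast_\rho\al_2)\,\al_3=\int_Z\al_1\al_2\al_3
+\sum_{\Ga\neq0}\Psi_\Ga(\al_1,\al_2,\al_3)\,q^\Ga .
\end{equation}
For $q_4=0$ the series will turn out to be a rational function of $q_1,q_2,q_3$, and
it is this function that is evaluated.

\begin{theorem}[Boissi\`ere, Mann, Perroni]\label{main}
Let $\ze\in\{\ii,-\ii\}$. The assignment
\begin{align*}
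h&\mapsto H, & e_1&\mapsto-\sqrt2\,E_1-2\ze E_2+\sqrt2\,E_3,\\
e_4&\mapsto 3\exp\big(\tfrac{2\pi\ii}3\big)E_4,
 & e_2&\mapsto-\ze\sqrt2\,E_1+2\ze E_2-\ze\sqrt2\,E_3,\\
 && e_3&\mapsto\sqrt2\,E_1-2\ze E_2-\sqrt2\,E_3
\end{align*}
extends uniquely to an isomorphism of graded $\IC$-algebras
$$
\Phi:H^\star_\rho(Z;\IC)(\ze,\ze,\ze,0)\longrightarrow H^\star_{\CR}(\IP(1,3,4,4);\IC),
$$
and $\Phi$ carries the Poincar\'e pairing to the Chen-Ruan pairing.
\end{theorem}

\begin{remark}
For $\ze=\ii$ and $\ze=-\ii$ these are the maps (4.3) and (4.4) of the arXiv version
of \cite{BMP}. No result of that paper is used below.
\end{remark}

\begin{notation}\label{axioms}
Let $Y$ be a smooth projective threefold without odd cohomology and let
$\be\in H_2(Y;\IZ)$. The virtual class of $\Mbar_{0,n}(Y,\be)$ has dimension
$c_1(Y)\cdot\be+n$. If $\be\ne0$ and $c_1(Y)\cdot\be=0$, we put
$N_\be:=\deg[\Mbar_{0,0}(Y,\be)]^{\vir}$. We use the following basic properties
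(see \cite{KM}, \cite{B}, \cite{BF} and \cite[Ch.~7]{CK}).
\begin{itemize}
\item[(a)] The open locus of stable maps $u:C\to Y$ with $H^1(C,u^\star T_Y)=0$ is
  smooth, and the virtual class restricts to its fundamental class.
\item[(b)] One has $\Psi_0(\al_1,\al_2,\al_3)=\int_Y\al_1\al_2\al_3$. For $\be\neq0$,
  an invariant with the insertion $1$ is zero, and an insertion $\al\in H^2(Y;\IC)$
  can be removed at the cost of a factor $\al\cdot\be$.
\item[(c)] The invariants are constant in smooth projective families.
\item[(d)] (Associativity.) If $(T_\nu)$ and $(T^\nu)$ are dual bases of
  $H^\star(Y;\IC)$, then
  $$
  \sum_{\be'+\be''=\be}\ \sum_\nu
  \Psi_{\be'}(\al_1,\al_2,T_\nu)\,\Psi_{\be''}(T^\nu,\al_3,\al_4)
  $$
  is symmetric in $\al_1,\dots,\al_4$.
\end{itemize}
\end{notation}

A standard piece of linear algebra reduces Theorem \ref{main} to degree two. Consider
commutative graded algebras $A=\IC\oplus A^2\oplus A^4\oplus A^6$ of finite dimension,
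equipped with a linear form $\int$, zero in degrees less than $6$, such that $\int xy$
is nondegenerate and $\int(xy)z$ is symmetric. The \textit{cubic form} of $A$ is the
function $x\mapsto\int x^3$ on $A^2$.

\begin{lemma}\label{cubic}
Let $A$ and $B$ be two such algebras. A linear isomorphism $A^2\to B^2$ that preserves
the cubic forms extends to an isometric isomorphism of graded algebras $A\to B$.
\end{lemma}

\begin{proof}
The pairing identifies $A$ with $\IC\oplus A^2\oplus(A^2)^\vee\oplus\IC$. In these
terms the pairing and the product $A^2\times A^4\to A^6$ are the tautological ones.
The product of $x,y\in A^2$ is the linear form $z\mapsto\int(xy)z$, which is obtained
by polarizing the cubic form. So the whole structure is determined by $A^2$ and its
cubic form.
\end{proof}

The lemma applies to both rings of the theorem. For the Chen-Ruan ring, see Section
\ref{sec:wps}. On $Z$, every $\Ga$ in \eqref{product} has $c_1(Z)\cdot\Ga=0$, so by
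dimension and (b) the correction vanishes on homogeneous classes unless all three have
degree $2$. Hence $\ast_\rho$ is graded, has unit $1$, and satisfies
$\int_Z\al_1\ast_\rho\al_2=\int_Z\al_1\al_2$. Its cubic form is
\begin{equation}\label{Qdef}
Q(\al):=\int_Z\al^3+\sum_{\Ga\neq0}(\al\cdot\Ga)^3N_\Ga\,q^\Ga,
\qquad\al\in H^2(Z;\IC).
\end{equation}

\medskip
We compare \eqref{Qdef} with \eqref{CRcubic} in five steps.
\begin{enumerate}
\item Write $Z$ as an iterated blow-up of $\IP^3$.
\item Read off the intersection numbers.
\item List the contracted curves.
\item Insert the invariants $N_\Ga$ in $Q$ and specialize $q$.
\item Pass to the Fourier basis.
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

(1) Fix a plane $\Pi\subset\IP^3$ and lines $L_1,\dots,L_4\subset\Pi$, which may
coincide. Blowing up a line of $\Pi$ leaves the strict transform of $\Pi$ isomorphic to
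$\Pi$, and we keep the same name for it. We can therefore set $Y_0:=\IP^3$ and let
$Y_k$ be the blow-up of $Y_{k-1}$ along $L_k\subset\Pi\subset Y_{k-1}$. Write
$$
\pi:Y=Y(L_1,\dots,L_4):=Y_4\longrightarrow\IP^3 .
$$
We denote by $F_k$ the exceptional divisor of $Y_k\to Y_{k-1}$ and also its pull-back
to $Y$, by $f_k$ the class of $F_k$, and by $\ell$ the pull-back of the hyperplane
class. Then $\ell,f_1,\dots,f_4$ is a basis of $H^2(Y;\IZ)$, and
\begin{equation}\label{c1}
[\Pi]=\ell-\sum_kf_k,\qquad c_1(Y)=4\ell-\sum_kf_k .
\end{equation}
Each of $\ell,f_1,\dots,f_4$ restricts to the class of a line on $\Pi$.

Now regard $\IP^3$ as the toric variety with rays $v_1,v_2,v_3,P$. Let $\Pi$ be the
plane attached to $P$ and $L\subset\Pi$ the line attached to $\lan u_0,P\ran$. Since
$u_k=u_{k-1}+P$, the fan $\Si'$ arises from that of $\IP^3$ by the star subdivisions of
$\lan u_{k-1},P\ran$ for $k=1,\dots,4$. Each of them is the blow-up of the curve
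attached to that cone (see \cite{F}). This curve is always the line $L$ of $\Pi$, as
the other two invariant lines of $\Pi$ belong to $\lan v_2,P\ran$ and
$\lan v_3,P\ran$. Therefore
$$
Z=Y(L,L,L,L).
$$
For $k\le3$, the exceptional divisor of the $k$-th blow-up meets $\Pi$ transversally
along the next center. Its strict transform thus has class $f_k-f_{k+1}$ and is
disjoint from $\Pi$, hence from all later centers. Together with \eqref{c1} this gives
\begin{equation}\label{dictionary}
e_k=f_k-f_{k+1}\quad(k=1,2,3),\qquad e_4=[\Pi],\qquad 12h=3\ell+e_4 .
\end{equation}

\medskip
(2) Let $x,y$ be divisor classes pulled back from $Y_{k-1}$. The usual formulas for the
blow-up of a smooth curve read $\int xyf_k=0$, $\int xf_k^2=-x\cdot L_k$ and
$\int f_k^3=-\deg N_{L_k/Y_{k-1}}$. Here
$\deg N_{L_k/Y_{k-1}}=c_1(Y_{k-1})\cdot L_k-2=3-k$. So, on every $Y$,
\begin{equation}\label{numbers}
\int\ell^3=1,\qquad\int\ell f_k^2=-1,\qquad\int f_jf_k^2=-1\quad(j<k),\qquad
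\int f_k^3=k-3,
\end{equation}
and all other cubic monomials in $\ell,f_1,\dots,f_4$ vanish.

By \eqref{dictionary}, a class $\al\in H^2(Z;\IC)$ can be written uniquely as
$$
\al=sh+te_4+a,\qquad a=\sum_{k=1}^4a_kf_k,\qquad\sum_{k=1}^4a_k=0 .
$$
On $\Pi$ the classes $h$ and $a$ restrict to zero and $e_4$ restricts to $-3$ times a
line. Hence $he_4=ae_4=0$ and $\int e_4^3=9$. It follows that $h^2=h\ell/4$ and
$ha=\ell a/4$, so $\int h^3=\frac1{16}\int h\ell^2=\frac1{48}$, $\int h^2a=0$ and
$\int ha^2=-\frac14\sum a_k^2$. Thus
\begin{equation}\label{classical}
\int_Z\al^3=\frac{s^3}{48}+9t^3-\frac34s\sum_ka_k^2+\int_Za^3 .
\end{equation}
For the last term, \eqref{numbers} and the binomial formula give
\begin{align*}
\int_Za^3&=\sum_k(k-3)a_k^3-3\sum_{j<k}a_ja_k^2,\\
\frac12\sum_{j<k}(a_k-a_j)^3&=\sum_k\Big(k-\frac52\Big)a_k^3
-\frac32\sum_{j<k}a_ja_k^2+\frac32\sum_{j<k}a_j^2a_k .
\end{align*}
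The difference of the two lines is
$-\frac12\sum_ka_k^3-\frac32\sum_{j\ne k}a_ja_k^2$. It equals $\sum_ka_k^3$, because
the $a_j$ with $j\neq k$ add up to $-a_k$. Hence
\begin{equation}\label{a3}
\int_Za^3=\sum_ka_k^3+\frac12\sum_{j<k}(a_k-a_j)^3 .
\end{equation}

\medskip
(3) On any $Y$, define $\vp_k\in H_2(Y;\IZ)$ by $\ell\cdot\vp_k=0$ and
$f_j\cdot\vp_k=-\de_{jk}$. Then $c_1(Y)\cdot\vp_k=1$ by \eqref{c1}, and
$\vp_k=\PD(\ell f_k)$ by \eqref{numbers}.

\begin{lemma}\label{fibers}
Let $x\in L_1\cup\dots\cup L_4$ and let $k_1<\dots<k_m$ be the indices of the lines
through $x$. The components of $\pi^{-1}(x)$ are $m$ smooth rational curves, of classes
$$
\vp_{k_1}-\vp_{k_2},\quad\dots,\quad\vp_{k_{m-1}}-\vp_{k_m},\quad\vp_{k_m}.
$$
The last one meets $\Pi$ transversally at one point, and the others do not meet $\Pi$.
\end{lemma}

\begin{proof}
We follow the fiber through the blow-ups. If $x\notin L_k$, the $k$-th blow-up does not
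affect it. If $x\in L_k$, the fiber acquires a ruling of $F_k$, which has class $\vp_k$
and meets $\Pi$ transversally at one point. The component that was last until then, if
there is one, was transverse to $\Pi$ at a point of the center. Its strict transform
therefore misses $\Pi$ and has intersection number $1$ with $F_k$, so $\vp_k$ is
subtracted from its class. The earlier components miss the center.
\end{proof}

On $Z$ we have $\Ga_k=\PD(\ell e_k)=\vp_k-\vp_{k+1}$ for $k\le 3$, and $\Ga_4$ is the
class of a line in $\Pi$. These classes are linearly independent, effective, and of
degree zero for $h$. Conversely, let $C$ be an irreducible curve with $h\cdot C=0$. If
$C\subset\Pi$, its class is a multiple of $\Ga_4$. If not, $12h=3\ell+e_4$ forces
$\ell\cdot C=e_4\cdot C=0$, and by the lemma $C$ has class $\Ga_1$, $\Ga_2$ or $\Ga_3$.
So $\Ga_1,\dots,\Ga_4$ freely generate the monoid of contracted classes.

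\medskip
(4) Set $q_4=0$. By Theorem \ref{GW} below, the classes that contribute to
\eqref{Qdef} are the $d(\vp_j-\vp_k)=d(\Ga_j+\dots+\Ga_{k-1})$ with $j<k$ and $d\geq1$,
and for them $N_\Ga=1/d^3$. Since $\al\cdot(\vp_j-\vp_k)=a_k-a_j$, the sum in
\eqref{Qdef} is
$$
\sum_{j<k}(a_k-a_j)^3\frac{q_{jk}}{1-q_{jk}},\qquad q_{jk}:=q_j\cdots q_{k-1}.
$$
After adding \eqref{a3}, the coefficient of $(a_k-a_j)^3$ becomes
$\frac12\cdot\frac{1+q_{jk}}{1-q_{jk}}$. At $q_1=q_2=q_3=\ze$ it equals $\frac\ze2$,
$0$, $-\frac\ze2$ for $k-j=1$, $2$, $3$ respectively. With $a_5:=a_1$, formula
\eqref{classical} therefore gives
\begin{equation}\label{cyclic}
Q(\al)=\frac{s^3}{48}+9t^3-\frac34s\sum_{k=1}^4a_k^2+\sum_{k=1}^4a_k^3
+\frac\ze2\sum_{k=1}^4(a_{k+1}-a_k)^3 .
\end{equation}

\medskip
(5) Write $a=y_1g_1+y_2g_2+y_3g_3$ with $g_r:=\sum_k\ze^{rk}f_k$, that is,
$a_k=\sum_ry_r\ze^{rk}$. Summation over $k$ keeps only the monomials in the $y_r$ whose
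indices add up to a multiple of $4$. Hence
$$
\sum_ka_k^2=4(2y_1y_3+y_2^2),\qquad\sum_ka_k^3=12y_2(y_1^2+y_3^2).
$$
Replacing $a_k$ by $a_{k+1}-a_k$ multiplies $y_r$ by $\ze^r-1$. As
$(\ze\pm1)^2=\pm2\ze$, the second identity yields
$\sum_k(a_{k+1}-a_k)^3=48\ze y_2(y_1^2-y_3^2)$. So \eqref{cyclic} reads
\begin{equation}\label{fourier}
Q(\al)=\frac{s^3}{48}+9t^3-3s(2y_1y_3+y_2^2)+12y_2(3y_3^2-y_1^2).
\end{equation}

By \eqref{dictionary}, the linear map of Theorem \ref{main} sends
\begin{align*}
g_1=\ze e_1+(\ze-1)e_2-e_3&\longmapsto2\sqrt2\,(\ze+1)E_3,\\
g_2=-e_1-e_3&\longmapsto4\ze E_2,\\
g_3=-\ze e_1-(\ze+1)e_2-e_3&\longmapsto2\sqrt2\,(\ze-1)E_1 .
\end{align*}
It is thus a bijection $H^2(Z;\IC)\to H^2_{\CR}(\cX;\IC)$, and it takes $\al$ to
$sH+\sum x_rE_r$ with
$$
x_1=2\sqrt2(\ze-1)y_3,\quad x_2=4\ze y_2,\quad x_3=2\sqrt2(\ze+1)y_1,\quad
x_4=3\exp\big(\tfrac{2\pi\ii}3\big)t .
$$
These satisfy $x_4^3=27t^3$ and
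$$
2x_1x_3+x_2^2=-16(2y_1y_3+y_2^2),\qquad x_2(3x_1^2+x_3^2)=64y_2(3y_3^2-y_1^2),
$$
so \eqref{CRcubic} turns into \eqref{fourier}. Lemma \ref{cubic} now provides the
isometric isomorphism $\Phi$. The Chen-Ruan ring is generated in degree two, hence so
is the ring isomorphic to it, and the extension is unique. \qed

\section{Gromov-Witten invariants of the resolution}\label{sec:GW}

It remains to establish the formula used in step (4), which is Theorem 5.1 in the arXiv
version of \cite{BMP}. From Section \ref{sec:proof} we use only steps (1) to (3).

\begin{theorem}\label{GW}
Let $\Ga=d_1\Ga_1+d_2\Ga_2+d_3\Ga_3$ be a nonzero effective class on $Z$. Then
$$
N_\Ga=\begin{cases}
1/d^3&\text{if }\Ga=d(\vp_j-\vp_k)\text{ with }1\le j<k\le4\text{ and }d\ge1,\\
0&\text{otherwise.}
\end{cases}
$$
\end{theorem}

\subsection{The deformation}\label{sec:def}
Let $S\cong(\IP^2)^4$ be the variety of quadruples of lines in $\Pi$. In
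$\IP^3\times S$ blow up the four universal lines one after the other, each viewed as a
divisor in the strict transform of $\Pi\times S$. Every center is smooth over $S$. The
result is therefore a smooth projective family over $S$ with fibers
$Y(L_1,\dots,L_4)$, and the classes $\ell,f_1,\dots,f_4$ are defined on its total
space. By property (c) of Notation \ref{axioms}, we may replace $Z$ by the fiber $Y$
given by four distinct lines, no three of them concurrent.

By Lemma \ref{fibers}, the positive-dimensional fibers of $\pi:Y\to\IP^3$ are now of
two kinds. Over a point that lies only on $L_m$, the fiber is a ruling of $F_m$, with
class $\vp_m$ and normal bundle $\cO\oplus\cO(-1)$. Over each of the six points
$L_j\cap L_k$, $j<k$, it has two components, of classes $\vp_j-\vp_k$ and $\vp_k$.

A stable map whose class $\be$ satisfies $\ell\cdot\be=0$ has its image in one fiber of
$\pi$. Since $c_1(Y)\cdot\vp_m=1$ for all $m$, we get
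\begin{equation}\label{positive}
c_1(Y)\cdot\be\geq0,
\end{equation}
with equality only if $\be=d(\vp_j-\vp_k)$ for some $j<k$ and $d\geq 0$. The classes
$\Ga$ of the theorem satisfy $\ell\cdot\Ga=c_1(Y)\cdot\Ga=0$, so its vanishing
statement follows.

\subsection{The rulings}

\begin{lemma}\label{rulings}
Let $\be\in H_2(Y;\IZ)$ satisfy $\ell\cdot\be=0$ and $c_1(Y)\cdot\be=1$. For
$\al_1,\al_2\in H^2(Y;\IC)$ and $T\in H^\star(Y;\IC)$,
$$
\Psi_\be(\al_1,\al_2,T)=\begin{cases}
(\al_1\cdot\vp_m)(\al_2\cdot\vp_m)\int_Yf_mT&\text{if }\be=\vp_m\text{ for some }m,\\
0&\text{otherwise.}
\end{cases}
$$
\end{lemma}

\begin{proof}
Let $\ev:\Mbar_{0,1}(Y,\be)\to Y$ be the evaluation map and let $D\in A_2(Y)_\IQ$ be
the push-forward of the virtual class. By (b), we must show that $D=[F_m]$ if
$\be=\vp_m$ and that $D=0$ otherwise. Let $U\subset Y$ be the complement of the six
reducible fibers. These have dimension one, so $A_2(Y)=A_2(U)$, and $D$ can be computed
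over $U$.

A stable map in $\ev^{-1}(U)$ covers a ruling $R\subset U$ of some $F_m$. As
$c_1(Y)\cdot\be=1$, it has degree one and $\be=\vp_m$. So $\ev^{-1}(U)$ is empty for
all other $\be$. With a single marked point, stability excludes contracted components,
and the map is an isomorphism onto $R$. Hence for $\be=\vp_m$ the points of
$\ev^{-1}(U)$ have no automorphisms and correspond bijectively, under $\ev$, to those
of $F_m\cap U$. Finally $H^1(R,T_Y|_R)=0$ because $N_{R/Y}=\cO\oplus\cO(-1)$, and (a)
gives $D=[F_m]$.
\end{proof}

\subsection{Computation of the invariants}
Fix $j<k$ and $d\geq1$, and put
$$
\ga:=\vp_j-\vp_k,\qquad\be:=\vp_j+(d-1)\ga=d\ga+\vp_k .
$$
Associativity gives the following relation, in which both sums run over $\nu$ and over
the decompositions $\be=\be'+\be''$:
$$
\sum\Psi_{\be'}(f_j,f_j,T_\nu)\,\Psi_{\be''}(T^\nu,f_k,f_k)
=\sum\Psi_{\be'}(f_j,f_k,T_\nu)\,\Psi_{\be''}(T^\nu,f_j,f_k).
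$$
In a nonzero term, $\be'$ and $\be''$ are classes of stable maps, possibly constant
ones. Since $\ell$ is nef and $\ell\cdot\be=0$, both have degree zero for $\ell$. Their
degrees for $c_1(Y)$ are nonnegative by \eqref{positive} and add up to $1$. By Lemma
\ref{rulings}, one of the two classes is then some $\vp_m$.

Now $(f_j\cdot\vp_m)(f_k\cdot\vp_m)=0$ for every $m$, so the right hand side vanishes.
On the left, only $\be'=\vp_j$ and $\be''=\vp_k$ survive. Using
$\sum_\nu(\int_Yf_mT_\nu)T^\nu=f_m$, we are left with
\begin{equation}\label{recursion}
\Psi_{(d-1)\ga}(f_j,f_k,f_k)+\Psi_{d\ga}(f_j,f_j,f_k)=0 .
\end{equation}
We have $f_j\cdot\ga=-1$ and $f_k\cdot\ga=1$. By (b), the second term of
\eqref{recursion} is $d^3N_{d\ga}$. The first is $-(d-1)^3N_{(d-1)\ga}$ if $d>1$, and
it is $\int_Yf_jf_k^2=-1$ if $d=1$, by \eqref{numbers}. Hence $d^3N_{d\ga}=1$ for all
$d\geq1$. This proves Theorem \ref{GW}, and with it Theorem \ref{main}. \qed

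\end{document}
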